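\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheoremstyle{runin}{\medskipamount}{\medskipamount}{}{}{\bfseries}{:}{ }{}
\theoremstyle{runin}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{pf}{\noindent{\bf Proof:}\ }{\ \rule{5pt}{5pt}\par\medskip}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\DD}{d_\theta d^c_\theta}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\begin{center}
{\LARGE\bf A short proof of the positivity of LCK potential}\\[4mm]
{\large Claude. Autonomous unpublished manuscript}
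\end{center}

{\renewcommand{\thefootnote}{}
\footnotetext{{\bf Keywords:} locally conformally K\"ahler, potential,
plurisubharmonic, strictly pseudoconvex.

{\bf 2020 Mathematics Subject Classification:} 53C55, 32E05, 32U05.}}

{\small
\hspace{0.1\linewidth}
\begin{minipage}[t]{0.75\linewidth}
{\bf Abstract}\\
An LCK (locally conformally K\"ahler) form is a K\"ahler form with
coefficients in a flat oriented real line bundle. Ornea and Verbitsky
proved that a compact manifold whose LCK form has a global potential
$\phi$ also carries an LCK form with a positive potential. We give a
short proof of their theorem. The positive potential is
$\frac12\big(\phi+\sqrt{\phi^2+\epsilon^2h^2}\big)$, where $h$ is the
cut-off exponential of a function which is strictly plurisubharmonic on
the set $\{\phi\leq0\}$.
\end{minipage}
}

\tableofcontents

\section{Introduction}

Let $L$ be a flat oriented real line bundle on a compact complex manifold
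$M$. A K\"ahler form $\omega$ with coefficients in $L$ is called an
{\bf LCK form}, and a section $\phi$ of $L$ with $\omega=\DD\phi$ is called
an {\bf LCK potential}. Here $\DD$ is the operator $dd^c$ twisted by $L$;
the details are in Section \ref{sec_lck}.

The existence of a potential says only that a twisted Bott--Chern class
vanishes. The geometric applications, such as the embedding into a Hopf
manifold in dimension at least 3 (\cite{OV1}), need a potential which is
positive. A given potential need not be positive. As Vuletescu observed
(see \cite{OV2}), on the Hopf manifold $(\C^n\setminus0)/(z\sim2z)$ the
functions $|z|^2+A\operatorname{Re}z_1^2$, $A\in\R$, are all potentials of
the same LCK form, and they change sign when $A>1$.

Ornea and Verbitsky proved in \cite{OV2} that a positive potential can
always be found, at the price of changing $\omega$. The theorem is also
treated in their monograph \cite{OV3}. Positive potentials were obtained
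by other means in the presence of holomorphic symmetries, by Istrati
(\cite{I}) and by Madani, Moroianu and Pilca (\cite{MMP}).

The proof in \cite{OV2} (we refer to the arXiv version of July 2017)
starts from the strictly pseudoconvex domain $D=\{\phi<\delta\}$, which
contains $K=\{\phi\leq0\}$. By Grauert's theorem $D$ is holomorphically
convex, and the Remmert reduction shows that it is Stein. Cartan's Theorem
A then provides holomorphic sections of $L\otimes\C$, and from them a
positive potential on $D$. Two theorems of Bremermann, on Hartogs functions
and on the Dirichlet problem, are used to make this potential constant on
$\partial D$. Finally, it is glued to $\phi$ along a hypersurface, by a
transversality argument and Demailly's regularized maximum.

The aim of this note is to show that everything after Grauert's theorem
can be replaced by elementary calculus. There are two observations. First,
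no boundary condition is needed. If a function $h\geq0$ satisfies $h>0$
and $\DD h\geq0$ at the points of $K$, then
\[
\psi=\tfrac12\Big(\phi+\sqrt{\phi^2+\epsilon^2h^2}\Big)
\]
is a positive potential for small $\epsilon>0$, however $h$ behaves outside
$K$. Second, no holomorphic sections are needed. One can take $h=e^{Cu}$
near $K$, where $u$ is an ordinary function, strictly plurisubharmonic on
$K$. The resulting proof does not use the Remmert reduction, Theorem A, or
either theorem of Bremermann. It also applies directly to any monodromy,
whereas the auxiliary theorems of \cite[Section 6]{OV2} are stated for LCK
rank 1.

We take from \cite{OV2} the plan of correcting $\phi$ on $D$, the use of
Grauert's theorem, and the exact K\"ahler form which excludes compact
subvarieties of $D$. The argument with this form is credited there to
M.~Toma. The other devices are familiar in other settings. The function
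$\psi$ is a standard smoothing of $\max(\phi,0)$, akin to the regularized
maximum of \cite{D1}, and the factor $e^{Cu}$ is the usual way to make a
line bundle positive on a Stein manifold. We quote two results without
proof, Grauert's theorem and the Stokes formula on analytic sets. Both are
used in \cite{OV2} as well.

Section \ref{sec_lck} fixes the notation and states the theorem. In Section
\ref{sec_grauert} we recall Grauert's theorem and obtain strictly
plurisubharmonic functions from holomorphic convexity. The formula for
$\psi$ is checked in Section \ref{sec_gluing}, compact subvarieties are
excluded in Section \ref{sec_negative}, and the proof is assembled in
Section \ref{sec_proof}.

\section{Preliminaries on LCK geometry}\label{sec_lck}

\subsection{LCK manifolds}

Functions are smooth and real, unless they are said to be holomorphic. We
put $d^c=\sqrt{-1}(\bar\partial-\partial)$. For a real $(1,1)$-form
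$\alpha$, we write $\alpha>0$ if it is positive definite and $\alpha\geq0$
if it is semi-positive. If $F$ is a smooth function of $k$ real variables
with semi-positive Hessian $(F_{ij})$, the chain rule gives
\begin{equation}\label{convex}
dd^cF(a_1,\dots,a_k)=\sum_iF_i\,dd^ca_i+\sum_{i,j}F_{ij}\,da_i\wedge d^ca_j
\ \geq\ \sum_iF_i\,dd^ca_i .
\end{equation}
Each of the four computations in the proof is a special case of
\eqref{convex}.

\begin{definition}
An {\bf LCK manifold} $(M,\omega,\theta)$ is a connected complex manifold
with a $(1,1)$-form $\omega>0$ and a closed real 1-form $\theta$, the
{\bf Lee form}, such that $d\omega=\theta\wedge\omega$.
\end{definition}

Throughout, $f$ is a local primitive of $\theta$, and $\tilde v:=e^{-f}v$
for any function $v$. Since $f$ is determined up to a constant, the form
$\theta^c:=d^cf$ is globally defined. The operators
$d_\theta:=d-\theta\wedge$ and $d^c_\theta:=d^c-\theta^c\wedge$ are obtained
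by conjugating $d$ and $d^c$ with $e^f$. In particular,
\begin{equation}\label{local}
\DD v=e^f\,dd^c\tilde v .
\end{equation}

\subsection{LCK potentials and the main theorem}

\begin{definition}
A function $v$ is an {\bf LCK potential} if $\DD v>0$, that is, if
$\tilde v$ is strictly plurisubharmonic. Since $d_\theta^2=0$, the form
$\DD v$ is then an LCK form with Lee form $\theta$.
\end{definition}

\begin{remark}\label{cover}
On a {\bf K\"ahler covering} $\pi:\tilde M\to M$ the primitive $f$ is
global, and $e^{-f}\pi^*\omega$ is a K\"ahler form. The deck group
multiplies this form by a character $\chi$. A function on $\tilde M$ is
{\bf automorphic} if it transforms by the same character, that is, if it
equals $e^{-f}\pi^*v$ for a function $v$ on $M$. By \eqref{local},
automorphic K\"ahler potentials on $\tilde M$ correspond to LCK potentials
on $M$, and the correspondence preserves signs.
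\end{remark}

Here is the result to be proved.

\begin{theorem}[Ornea--Verbitsky, \cite{OV2}]\label{main}
Let $(M,\omega,\theta)$ be a compact LCK manifold with $\omega=\DD\phi$ for
some function $\phi$. Then $M$ admits an LCK potential $\psi$ which is
positive everywhere. One can choose $\psi$ equal to $\phi$ outside any
given neighbourhood of $K:=\{\phi\leq0\}$.
\end{theorem}

The forms $\omega$ and $\DD\psi$ have the same Lee form. They also have the
same twisted Bott--Chern class, since they differ by $\DD(\psi-\phi)$. In
the language of Remark \ref{cover}, a K\"ahler covering with an automorphic
K\"ahler potential also has a positive one, with the same character.
Compactness of $M$ is implicit in the statement given in \cite{OV2}. It
cannot be dropped, see Remark \ref{noncompact}.

\section{Grauert's theorem}\label{sec_grauert}

An open set $D$ in a complex manifold is {\bf strictly pseudoconvex} if
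near each boundary point it has the form $\{\rho<0\}$, with $\rho$ strictly
plurisubharmonic and $d\rho\neq0$. A complex manifold $X$ is
{\bf holomorphically convex} if for every compact $S\subset X$ the hull
\[
\hat S=\{y\in X\ :\ |F(y)|\leq\max\nolimits_S|F|
\text{ for all holomorphic }F:X\to\C\}
\]
is compact.

\begin{theorem}[Grauert, \cite{G}]\label{grauert}
A relatively compact, strictly pseudoconvex open subset of a complex
manifold is holomorphically convex.
\end{theorem}

The next lemma is classical, and the construction of $u_x$ below follows
\cite[Chapter I, \S6]{D2}. We include the proof, since it shows that no
theory of Stein spaces is required.

\begin{lemma}\label{spsh}
Let $X$ be a holomorphically convex manifold without compact analytic
subsets of positive dimension, and let $K\subset X$ be compact. Then there
is a function $u$ on $X$ with $dd^cu>0$ at every point of $K$.
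\end{lemma}

\begin{pf}
Fix $x\in K$. The common zero set of all holomorphic functions vanishing at
$x$ lies in the hull of $\{x\}$, hence in a relatively compact open set
$W$. Since $\partial W$ is compact, there are finitely many such functions
$F_j$ for which $g:=\sum|F_j|^2$ is positive on $\partial W$. The analytic
set $W\cap\{g=0\}$ is then compact, hence finite. Thus $x$ is an isolated
zero of the plurisubharmonic function $g$. After multiplying $g$ by a
constant, we have $g>2$ on the boundary of a small coordinate ball
$B=\{|z|\leq1\}$ centred at $x$.

Take a smooth convex function $\kappa$ with $\kappa(t)=0$ for $t\leq0$ and
$\kappa'(t)=1$ for $t\geq1$, so that $0\leq\kappa'\leq1$. Put
\[
u_x:=g+\kappa(1+|z|^2-g)\ \text{ on }B,\qquad
u_x:=g\ \text{ on }X\setminus B.
\]
The two expressions agree near $\partial B$, so $u_x$ is smooth. By
\eqref{convex},
\[
dd^cu_x\geq(1-\kappa')\,dd^cg+\kappa'\,dd^c|z|^2\quad\text{on }B.
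\]
Hence $dd^cu_x\geq0$ on $X$, and $dd^cu_x>0$ near $x$. As $K$ is compact, a
finite sum of the functions $u_x$ has the required property.
\end{pf}

\section{Gluing LCK potentials by a square root}\label{sec_gluing}

\begin{proposition}\label{gluing}
Let $(M,\omega,\theta)$ be a compact LCK manifold with $\omega=\DD\phi$.
Let $h\geq0$ be a function on $M$ such that $h>0$ and $\DD h\geq0$ at every
point of $K=\{\phi\leq0\}$. Then, for small $\epsilon>0$,
\[
\psi:=\tfrac12\Big(\phi+\sqrt{\phi^2+\epsilon^2h^2}\Big)
\]
is a positive LCK potential. It equals $\phi$ wherever $h=0$.
\end{proposition}

\begin{pf}
Since $M$ is compact, $\DD(\epsilon h)\geq-\frac12\omega$ on $M$ for small
$\epsilon>0$. Fix such an $\epsilon$ and write $h$ for $\epsilon h$. The
functions $\phi$ and $h$ have no common zeros, so $r:=\sqrt{\phi^2+h^2}$ is
smooth and positive. We have $r>|\phi|$ on $K$ and $\phi>0$ outside $K$.
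Therefore $\psi=\frac12(\phi+r)$ is positive, and $\psi=\phi$ where $h=0$.

The Euclidean norm on $\R^2$ is homogeneous, so
$\tilde r=(\tilde\phi^2+\tilde h^2)^{1/2}$. It is also convex, so
\eqref{convex} and \eqref{local} give
\[
2\,\DD\psi\ \geq\ \Big(1+\frac{\phi}{r}\Big)\omega+\frac hr\,\DD h .
\]
On $K$, the first term on the right is positive and the second is
semi-positive. Outside $K$, the first term is at least $\omega$, and the
second is at least $-\frac12\omega$ because $0\leq h/r\leq1$. Hence
$\DD\psi>0$ everywhere.
\end{pf}

\section{Negative potentials and compact subvarieties}\label{sec_negative}

The following argument is the one used in \cite[Sections 5 and 6]{OV2}.

\begin{proposition}\label{negative}
Let $D$ be an open subset of an LCK manifold, and suppose that $D$ carries
an LCK potential $\rho<0$. Then $D$ has no compact analytic subsets of
positive dimension.
\end{proposition}

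\begin{pf}
The local functions $-\log(-\tilde\rho)=f-\log(-\rho)$ differ by constants,
so $\eta:=-d^c\log(-\tilde\rho)$ is a 1-form defined on all of $D$. By
\eqref{convex} and \eqref{local}, the $(1,1)$-form $d\eta$ satisfies
\[
d\eta\ \geq\ \frac{dd^c\tilde\rho}{-\tilde\rho}=\frac{\DD\rho}{-\rho}\ >\ 0 .
\]
Suppose that $Z\subset D$ is an irreducible compact analytic set of
dimension $p\geq1$. Exact forms have integral zero over $Z$ (the Stokes
formula, \cite{L}). This gives the contradiction
$0<\int_Z(d\eta)^p=\int_Zd\big(\eta\wedge(d\eta)^{p-1}\big)=0$.
\end{pf}

\section{Construction of the positive potential}\label{sec_proof}

\subsection{Proof of the main theorem}

Let $U$ be the given neighbourhood of $K$. We may assume that $K$ is
non-empty, since otherwise $\psi=\phi$ will do.

\medskip

\noindent{\bf Step 1:} Since $M$ is compact, for all small $\delta>0$ we
have
\[
\DD(\phi-\delta)=\omega-\delta\,\DD(1)>0
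\qquad\text{and}\qquad
K\subset D:=\{\phi<\delta\}\subset U .
\]
By Sard's theorem we may take $\delta$ to be a regular value of $\phi$. Put
$\rho:=\phi-\delta$. This is a negative LCK potential on $D$, so $D$ has no
compact analytic subsets of positive dimension (Proposition
\ref{negative}). Locally $D=\{\tilde\rho<0\}$, where $\tilde\rho$ is
strictly plurisubharmonic and $d\tilde\rho=e^{-f}d\phi\neq0$ on
$\partial D$. Hence $D$ is holomorphically convex (Theorem \ref{grauert}).
Lemma \ref{spsh} now gives a function $u$ on $D$ with $dd^cu>0$ on $K$.

\medskip

\noindent{\bf Step 2:} Since $K$ is compact, there is a constant $C>0$ with
$C\,dd^cu-d\theta^c\geq0$ on $K$. By \eqref{local} and \eqref{convex},
\[
\DD e^{Cu}=e^f\,dd^ce^{Cu-f}\ \geq\ e^{Cu}\big(C\,dd^cu-d\theta^c\big)\ \geq\ 0
\quad\text{on }K.
\]
Let $\xi\geq0$ be a function with compact support in $D$, equal to 1 near
$K$. The function $h:=\xi e^{Cu}$, extended by zero to $M$, satisfies the
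hypotheses of Proposition \ref{gluing}. That proposition gives a positive
LCK potential $\psi$, equal to $\phi$ outside $D\subset U$. This proves
Theorem \ref{main}.\ \rule{5pt}{5pt}

\subsection{The role of compactness}

\begin{remark}\label{noncompact}
Theorem \ref{main} fails on non-compact manifolds. To see this, we use a
neighbourhood of a well-known compact Levi-flat hypersurface. On the set
$\{(z,w)\in\C^2: y:=\operatorname{Im}z>0\}$, let $\Gamma$ be the group
generated by the translations by $(a+b\sqrt2,\,a-b\sqrt2)$, $a,b\in\Z$, and
by $(z,w)\mapsto(\lambda z,\lambda^{-1}w)$, where $\lambda=3+2\sqrt2$. It
acts freely and properly, and preserves $t:=y\operatorname{Im}w$. The
quotient $N:=\{t=0\}/\Gamma$ is compact.

The function $\sqrt y\,(t^2-1)$ transforms by a positive character of
$\Gamma$. Along $\{t=0\}$ its $dd^c$ equals
$2\sqrt y\,dt\wedge d^ct+\frac14y^{-3/2}dy\wedge d^cy>0$. It therefore
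defines an LCK form with potential on $M:=\{|t|<\epsilon\}/\Gamma$, for
small $\epsilon>0$.

Suppose that $\Psi>0$ is plurisubharmonic on $\{|t|<\epsilon\}$ and
transforms by the same character. Then $\Psi/\sqrt y$ descends to $N$, and
attains a maximum $c>0$ there, at some point $(z_0,w_0)$. On the half-plane
$w=w_0$, the function $\Psi-c\sqrt y$ is strictly subharmonic and has a
maximum at $z_0$, which is impossible.
\end{remark}

\end{document}
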